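\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{Large Deviations in Weakly Interacting Fermions -- Optimal Analyticity Domain of Generating Functions and Failure of the Global Principle}
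\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the G\"artner--Ellis generating function of any finite-range observable of a translation-invariant lattice fermion system exists and is analytic near the origin, provided a local norm of the interparticle interaction is below $\delta+1/(2\beta)$. Here, $\beta$ is the inverse temperature and $\delta\geq0$ is the one-particle gap. This threshold is optimal up to a constant factor. The disk of analyticity depends only on the observable, and \emph{no} decay of the hopping terms or of the covariance is assumed. A local large deviation principle and a central limit theorem follow. In place of tree expansions, the proof uses a maximum principle for linear forms on Gaussian elements of a Grassmann algebra. We also show that the restriction to a disk cannot be removed: in every dimension $d\geq2$, there are a free fermion system and a translation-invariant, finite-range observable for which the large deviation principle on the real line is false.\bigskip

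\noindent\textbf{Keywords:} interacting fermions, large deviations, Grassmann algebra, zeros of partition functions.\bigskip

\noindent\textbf{AMS Subject Classification:} 82B10, 82B20, 60F10, 81T08
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about large deviations (LD) of lattice fermions at thermal equilibrium. Its central object is the logarithmic moment generating function
\begin{equation}
\mathrm{J}^{\Psi}(s)\doteq\lim_{l\to\infty}\lim_{L_{\mathrm i}\to\infty}\lim_{L_{\mathrm f}\to\infty}\frac{1}{|\Lambda_l|}\ln\frac{\tr\big(\e^{-\beta(\mathrm{Q}(H_{L_{\mathrm f}})+K^{\Phi}_{L_{\mathrm i}})}\,\e^{sK_l^{\Psi}}\big)}{\tr\big(\e^{-\beta(\mathrm{Q}(H_{L_{\mathrm f}})+K^{\Phi}_{L_{\mathrm i}})}\big)}\ .\label{J}
\end{equation}
Here, $\mathrm{Q}(H_L)$ is a quadratic Hamiltonian in a box $\Lambda_L\subset\mathbb{Z}^d$, $K_L^\Phi$ is the energy of an interparticle interaction $\Phi$, and $K_l^\Psi$ is the extensive observable defined by a translation-invariant, finite-range interaction $\Psi$. We ask for which $\Phi$ and which $s$ this limit exists and is analytic.

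We first recall what is known. In 2000, Lebowitz, Lenci and Spohn \cite{LLS} obtained a large deviation principle (LDP) for the particle density of ideal quantum gases. In 2002, Gallavotti, Lebowitz and Mastropietro \cite{GLM} treated the same observable for rarefied gases and for weakly interacting fermions. Neto\v{c}n\'y and Redig \cite{NR}, and then Lenci and Rey-Bellet \cite{LR}, reached more general observables at high temperature. In 2010, Ogata \cite{O} proved the LDP on the whole real line for finite-range quantum spin chains. For $d\geq2$, the results valid on the whole line impose commutativity assumptions on the observable, see \cite{OR}.

In 2021, Aza, Bru, de Siqueira Pedra and M\"ussnich \cite{ABPM} started a program for weakly interacting fermions at any temperature, in any dimension and for any $\Psi$. They expressed the traces in (\ref{J}) through Gaussian Berezin integrals \cite[Corollary 4.8]{ABPM} and bounded the Pfaffians of the covariance. Under decay assumptions, they also proved that the covariance is summable \cite[Theorems 5.11 and 5.13]{ABPM}. As they explain, these estimates make tree expansions converge for interaction strengths of order
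\begin{equation}
\beta^{-(d+1)}\quad\text{in general,}\qquad\text{and}\qquad\delta^{d+1}\quad\text{for a one-particle gap }\delta>0\ .\label{old}
\end{equation}
The parameter $s$ enters their integrals as one more coupling constant, so it is subject to a restriction of the same kind. They postponed the construction of the limit (\ref{J}) to a second part, which to our knowledge has not appeared.

Absolute summability of the covariance is also the basis of the general convergence results \cite{PS,DS} and of the recent works \cite{Chen,HZL}. It is responsible for the powers of $d$ in (\ref{old}). Multiscale methods reach much lower temperatures for particular dispersion relations, see for instance \cite{BGM}, but they rely on the geometry of the Fermi surface. We are interested in bounds that hold for \emph{all} quadratic Hamiltonians, and we prove the following:

\begin{itemize}
\item[(i)] Summability is not needed. For every quadratic Hamiltonian $\mathrm{Q}(H)$ with gap $\delta\geq0$, and all even elements $W,K$,
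\begin{equation}
\tr\big(\e^{-\beta(\mathrm{Q}(H)+W)}\e^{K}\big)\neq0\qquad\text{if}\quad\|W\|_{\loc}\leq\delta+\frac1{2\beta}\quad\text{and}\quad\|K\|_{\loc}\leq\frac14\ .\label{new}
\end{equation}
The corresponding correlations are bounded uniformly in the volume. The seminorm $\|\cdot\|_\loc$ (Definition \ref{norms}) measures the strength per mode and involves no geometry.

\item[(ii)] For translation-invariant systems with $\|\Phi\|_\loc<\delta+1/(2\beta)$, the limit (\ref{J}) exists and is analytic for $|s|<1/(4\|\Psi\|_\loc)$. This gives a local LDP and a central limit theorem. The disk does not shrink as $\beta\to\infty$, and the result extends to Fermi seas and to weakly interacting gapped ground states.

\item[(iii)] For $d\geq2$, both conditions in (ii) are optimal up to constant factors. In particular, already for a product state of free fermions, the limit (\ref{J}) may fail to exist at some real $s$. There is then no LDP on the real line.
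\end{itemize}

For (i), we view the trace as a linear form on a Grassmann algebra and test it on Gaussian elements, indexed by a ball of skew-symmetric matrices. We show that an even perturbation shrinks the zero-free ball at a speed bounded by its local norm, while a gap makes the ball grow. Following zero-free regions through a product formula is an idea of Asano \cite{Asano}. It was recently used in \cite{RMZT} to prove a Lee--Yang theorem for a special class of fermionic interactions. Keeping the zeros away by a bound on the logarithmic derivative is the barrier method, as used by Marcus, Spielman and Srivastava \cite{MSS}. The new ingredient here is the estimate at the point where the barrier is touched (Theorem \ref{barrier}).

The example in (iii) uses the fast imaginary-time growth along lattice trees discovered by Bouch \cite{Bouch}. The same mechanism underlies the recent counterexamples of Pettinari \cite{Pet} and Wesle \cite{Wes} to the weak Gibbs property. These show that a boundary can change probabilities by a factor exponential in the volume. We construct an observable for which such an effect is present in every second box and absent in the others.

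The main results are Theorems \ref{main}, \ref{gibbs}, \ref{genfun} and \ref{counter}. The numerical constants have not been optimized. The material is arranged as follows:

\begin{itemize}
\item Section \ref{sec setting} fixes the algebraic setting and the norms.
\item Section \ref{sec grassmann} proves the maximum principle on Grassmann algebras.
\item Section \ref{sec finite} applies it to generating functions in finite volume.
\item Section \ref{sec limit} treats the thermodynamic limit and its LD consequences.
\item Section \ref{sec optimal} contains the two examples showing optimality.
\end{itemize}

\begin{notation}\mbox{}\newline
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. We write $A^\tp$, $\bar A$ and $A^*$ for the transpose, the complex conjugate and the adjoint. Scalar products are antilinear in the first argument. $\Tr$ is the usual trace and $\tr$ the normalized one. A finite set is called even if its cardinality is even.
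\end{notation}

\section{Self-dual CAR Algebra and Lattice Fermion Systems\label{sec setting}}

\subsection{Bilinear Hamiltonians and Local Norms}

Let $I$ be an ordered set with $2n$ elements. We work in the algebra of $2^n\times2^n$ matrices, generated by elements satisfying the canonical anticommutation relations (CAR)
\[
\gamma_i=\gamma_i^*\ ,\qquad\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{i,j}\ ,\qquad i,j\in I\ .
\]
A \emph{self-dual Hamiltonian} is an $I\times I$ matrix $H=H^*=-H^\tp$, and we put
\[
\mathrm{Q}(H)\doteq\frac14\sum_{i,j\in I}H_{i,j}\gamma_i\gamma_j\ .
\]
In the notation of \cite{ABPM}, $\gamma_i=\sqrt2\,\mathrm{B}(\psi_i)$ for an orthonormal basis with $\mathfrak{A}\psi_i=\psi_i$, and $\mathrm{Q}(H)=-\frac12\langle\mathrm{B},H\mathrm{B}\rangle$. Gauge invariance is not assumed.

A real orthogonal change of basis brings $H$ to a direct sum of $2\times2$ blocks with eigenvalues $\pm\varepsilon_k$, $\varepsilon_k\geq0$. Hence there are annihilation operators $c_1,\dots,c_n$, linear in the $\gamma_i$, such that
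\begin{equation}
\mathrm{Q}(H)=\sum_{k=1}^n\varepsilon_k\Big(c_k^*c_k-\frac12\Big)\ .\label{diag}
\end{equation}

For $X\subseteq I$, let $\gamma_X$ be the ordered product of the $\gamma_i$, $i\in X$. Every \emph{even} element has a unique expansion $R=\sum_XR_X\gamma_X$ over even sets $X$, with $R_X\in\mathbb{C}$.

\begin{definition}[Local and extensive norms]\label{norms}\mbox{}\newline
For any even element $R$,
\[
\|R\|_\loc\doteq\max_{i\in I}\sum_{X\ni i}21^{|X|}|R_X|\qquad\text{and}\qquad\|R\|_\ext\doteq\sum_X6^{|X|}|R_X|\ .
\]
\end{definition}

\subsection{Lattice Fermion Systems}

Fix $d\in\mathbb{N}$ and a finite spin set $\mathrm{S}$. Let $\mathcal{U}$ be the CAR $C^*$-algebra with annihilation operators $a_{x,\mathrm{s}}$, $(x,\mathrm{s})\in\mathbb{Z}^d\times\mathrm{S}$. We use the generators
\[
\gamma_{x,\mathrm{s},1}\doteq a_{x,\mathrm{s}}^*+a_{x,\mathrm{s}}\qquad\text{and}\qquad\gamma_{x,\mathrm{s},2}\doteq\ii(a_{x,\mathrm{s}}^*-a_{x,\mathrm{s}})\ ,
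\]
indexed by $I_\infty\doteq\mathbb{Z}^d\times\mathrm{S}\times\{1,2\}$. An element is \emph{local} if it lies in the subalgebra $\mathcal{U}_\Lambda$ of some finite $\Lambda\subset\mathbb{Z}^d$. For $L\in\mathbb{N}$, let $\Lambda_L\doteq\{-L,\dots,L\}^d$ and $I_L\doteq\Lambda_L\times\mathrm{S}\times\{1,2\}$.

An \emph{interaction} is a family $\Phi$ of even self-adjoint elements $\Phi_\Lambda\in\mathcal{U}_\Lambda$, indexed by the non-empty finite sets $\Lambda\subset\mathbb{Z}^d$. We define
\[
K_L^\Phi\doteq\sum_{\Lambda\subseteq\Lambda_L}\Phi_\Lambda\ ,\qquad\mathrm{E}_L^\Phi\doteq\frac{K_L^\Phi}{|\Lambda_L|}\ ,\qquad\|\Phi\|_\loc\doteq\sup_{i\in I_\infty}\sum_\Lambda\sum_{X\ni i}21^{|X|}|(\Phi_\Lambda)_X|\ .
\]
The last quantity is finite for all translation-invariant, finite-range interactions, and also for absolutely summable long-range two-body interactions.

The free part of the system is any bounded operator $H_\infty=H_\infty^*=-H_\infty^\tp$ on $\ell^2(I_\infty)$. Its compression to $\ell^2(I_L)$ is denoted by $H_L$. For $L_{\mathrm f}\geq L_{\mathrm i}$, let $\rho_{L_{\mathrm f},L_{\mathrm i}}$ be the Gibbs state of $\mathrm{Q}(H_{L_{\mathrm f}})+K^\Phi_{L_{\mathrm i}}$ at inverse temperature $\beta>0$.

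\section{A Maximum Principle on Grassmann Algebra\label{sec grassmann}}

\subsection{Gaussian Elements}

Let $N$ be even, let $\mathcal{F}\doteq\wedge\mathbb{C}^N$ be the Grassmann algebra with its Fock scalar product, and let $\mathcal{F}^+$ be its even part. We identify elements of degree two with skew-symmetric matrices by
\[
u\wedge v\equiv uv^\tp-vu^\tp\ .
\]
The norm of such an element is always the \emph{operator} norm of the matrix. In particular, $\|u\wedge v\|\leq\|u\|\|v\|$. The \emph{Gaussian element} $\g(A)\in\mathcal{F}^+$ is the exponential of $A\in\wedge^2\mathbb{C}^N$ for the exterior product. Thus
\begin{equation}
\g(A+z\,u\wedge v)=(1+z\,u\wedge v)\wedge\g(A)\ ,\qquad z\in\mathbb{C}\ .\label{affine}
\end{equation}
Let $v\lrcorner$ be the antiderivation of $\mathcal{F}$ with $v\lrcorner u=v^\tp u$ for $u\in\mathbb{C}^N$. Then
\begin{equation}
v\lrcorner\,\g(A)=-(Av)\wedge\g(A)\ .\label{contr}
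\end{equation}

A \emph{Majorana family} on $\mathcal{F}$ is a finite ordered family of operators
\[
\gamma_i=(p_i\wedge)+(\bar p_i\lrcorner)\ ,\qquad\text{where}\quad p_i\in\mathbb{C}^N\quad\text{and}\quad\re\langle p_i,p_j\rangle=\delta_{i,j}\ .
\]
These operators satisfy the CAR. One such family is fixed in this section, and Definition \ref{norms} refers to it.

\begin{lemma}[Action of monomials on Gaussian elements]\label{wick}\mbox{}\newline
Let $A\in\wedge^2\mathbb{C}^N$ and $u_i\doteq p_i-A\bar p_i$. Then $\|u_i\|\leq1+\|A\|$ and $\sum_iu_iu_i^*\leq2(1+\|A\|^2)$. Moreover, for every even set $X$,
\[
\gamma_X\g(A)=\sum_{Y\subseteq X\text{ even}}\alpha_{X,Y}\,u_Y\wedge\g(A)\qquad\text{with}\qquad|\alpha_{X,Y}|\leq(1+2\|A\|)^{|X\setminus Y|/2}\ ,
\]
where $u_Y$ is the ordered exterior product of the $u_i$, $i\in Y$.
\end{lemma}

\begin{proof}
Let $\mathsf{p}$ be the matrix with columns $p_i$. By assumption, $\mathsf{p}^*\mathsf{p}+\bar{\mathsf{p}}^*\bar{\mathsf{p}}=2$. The Cauchy--Schwarz inequality then gives $\|\mathsf{p}-A\bar{\mathsf{p}}\|^2\leq2(1+\|A\|^2)$. Together with $\|p_i\|=1$, this proves the first two bounds.

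By (\ref{contr}), $\gamma_i(\g(A)\wedge\xi)=\g(A)\wedge(u_i\wedge\xi+\bar p_i\lrcorner\xi)$ for all $\xi\in\mathcal{F}$. Apply this identity to each factor of $\gamma_X$ and move the contractions to the right (Wick's rule). This yields the expansion, where $\alpha_{X,Y}$ is, up to a sign, the Pfaffian with entries $\langle p_i,u_j\rangle$, $i<j$, $i,j\in X\setminus Y$. These are entries of the skew-symmetric matrix $\mathsf{p}^*\mathsf{p}-1-\mathsf{p}^*A\bar{\mathsf{p}}$, whose norm is at most $1+2\|A\|$. The bound on $\alpha_{X,Y}$ follows from $\mathrm{Pf}^2=\det$.
\end{proof}

\subsection{Linear Forms without Zeros}

We need two elementary facts about one complex variable.

\begin{lemma}[Estimates in a disk]\label{disk}\mbox{}\newline
Let $\mathbb{D}$ be the open disk with center $w_0$ and radius $\varrho>0$.\newline
\emph{(i)} Let $q(w)=q_0+\dots+q_mw^m$ either vanish identically or have no zero in $\mathbb{D}$. Then $|q_m|\leq\varrho^{-m}|q(w_0)|$.\newline
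\emph{(ii)} Let $w_0=\varrho$ and let $h$ be holomorphic near $\overline{\mathbb{D}}$, with $h(0)=0$ and $\re h\geq0$ on $\mathbb{D}$. Then $h$ either vanishes identically or has no zero in $\mathbb{D}$. Moreover, $h'(0)\geq0$ and $|h(\varrho)|\leq2\varrho h'(0)$.
\end{lemma}

\begin{proof}
(i) If $q_m\neq0$, factorize $q$. Each root is at distance at least $\varrho$ from $w_0$.

(ii) Letting $w\to0$ along rays shows that $\re(wh'(0))\geq0$ whenever $\re w>0$. So $h'(0)\geq0$. If $h\not\equiv0$, then $\re h>0$ on $\mathbb{D}$, by the open mapping theorem. Put $h_0\doteq h(\varrho)$ and $\varphi\doteq(h-h_0)/(h+\bar h_0)$. The Schwarz lemma gives $|\varphi(w)|\leq1-w/\varrho$ for $w\in(0,\varrho)$. Therefore,
\[
|h(w)|=\left|\frac{h_0+\bar h_0\varphi(w)}{1-\varphi(w)}\right|\geq|h_0|\frac{w}{2\varrho-w}\ .
\]
Divide by $w$ and let $w\to0$.
\end{proof}

\begin{definition}[Barrier classes]\label{class}\mbox{}\newline
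For $C\in\wedge^2\mathbb{C}^N$ and $r>0$, let $\mathbb{B}(C,r)\doteq\{A\in\wedge^2\mathbb{C}^N:\|A-C\|\leq r\}$. We denote by $\mathcal{L}(C,r)$ the set of non-zero linear forms $\omega$ on $\mathcal{F}^+$ such that
\begin{equation}
|\omega(u\wedge v\wedge\g(A))|\leq2\|u\|\|v\|\,|\omega(\g(A))|\ ,\qquad u,v\in\mathbb{C}^N,\ A\in\mathbb{B}(C,r)\ .\label{defL}
\end{equation}
\end{definition}

For an $N\times N$ matrix $T$, let $\Gamma(T)$ be the algebra endomorphism of $\mathcal{F}$ induced by $T$.

\begin{lemma}[Elementary properties of barrier classes]\label{elem}\mbox{}\newline
\emph{(i)} If $\omega\neq0$ satisfies (\ref{defL}), with any finite constant in place of $2$, then $\omega(\g(A))\neq0$ on $\mathbb{B}(C,r)$.\newline
\emph{(ii)} If $T$ is invertible, $\|T\|\leq1$ and $\omega\in\mathcal{L}(TCT^\tp,r)$, then $\omega\circ\Gamma(T)\in\mathcal{L}(C,r\|T\|^{-2})$.\newline
\emph{(iii)} If $\|C\|\leq1$ and $\omega\in\mathcal{L}(C,1/4)$, then $|\omega(\gamma_X\g(C))|\leq6^{|X|}|\omega(\g(C))|$ for all even sets $X$.
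\end{lemma}

\begin{proof}
(i) The polynomial $P(A)\doteq\omega(\g(A))$ is not identically zero, because its derivatives at $0$ determine $\omega$. By (\ref{affine}) and (\ref{defL}), its gradient is bounded on the ball by a constant times $|P|$. If $P$ had a zero in the ball, Gr\"onwall's inequality along segments would make it vanish on the whole ball.

(ii) Use $\Gamma(T)\g(A)=\g(TAT^\tp)$ and $\Gamma(T)(u\wedge v)=Tu\wedge Tv$.

(iii) Apply Lemma \ref{wick} with $A=C$. For $Y=\{i_1<\dots<i_{2m}\}$, the matrix $B\doteq\sum_ju_{i_{2j-1}}\wedge u_{i_{2j}}$ satisfies $\|B\|\leq\|\sum_iu_iu_i^*\|\leq4$. So $w\mapsto P(C+wB)$ has no zero for $|w|\leq1/16$. By (\ref{affine}), it is a polynomial of degree at most $m$, whose coefficient of $w^m$ is $\omega(u_Y\wedge\g(C))$. Lemma \ref{disk} (i) bounds this coefficient by $4^{|Y|}|P(C)|$. Summing over $Y$ gives the factor $(4+\sqrt3)^{|X|}\leq6^{|X|}$.
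\end{proof}

\subsection{Propagation of the Barrier}

The next theorem is the key estimate. The loss of radius is controlled by the \emph{local} norm of the perturbation, whatever the dimension $N$.

\begin{theorem}[Maximum principle]\label{barrier}\mbox{}\newline
Let $\|C\|\leq1$, $r\leq1/2$ and $\omega\in\mathcal{L}(C,r)$. Let $R$ be an even element such that $r-\frac12\|R\|_\loc\geq\frac14$. Then
\[
\omega\circ\e^R\in\mathcal{L}\Big(C,\,r-\frac12\|R\|_\loc\Big)\ .
\]
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1/2]$. For $t\in[0,1]$, define
\[
\omega_t\doteq\omega\circ\e^{tR}\ ,\qquad r_t\doteq r-\frac t2\|R\|_\loc\ ,\qquad\phi_t\doteq2+\eta(1+t)\in(2,3]\ .
\]
Call $t$ \emph{good} if
\begin{equation}
|\omega_t(f_1\wedge f_2\wedge\g(A))|<\phi_t|\omega_t(\g(A))|\label{good}
\end{equation}
for all unit vectors $f_1,f_2$ and all $A\in\mathbb{B}(C,r_t)$. The good times form an open subset of $[0,1]$, by compactness. This set contains $0$, by Lemma \ref{elem} (i). Since $\eta$ is arbitrary, it suffices to show that all times are good. Suppose not, and let $t_*>0$ be the first time that is not good.

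\step{1} We choose a point of contact. At time $t_*$, (\ref{good}) still holds with $\leq$. By Lemma \ref{elem} (i), $P(A)\doteq\omega_{t_*}(\g(A))$ has no zero in $\mathbb{B}\doteq\mathbb{B}(C,r_{t_*})$. Put $\phi\doteq\phi_{t_*}$. Since $t_*$ is not good, there are unit vectors $f_1,f_2$ for which the holomorphic function
\[
G(A)\doteq\omega_{t_*}(f_1\wedge f_2\wedge\g(A))/P(A)
\]
has maximum modulus $\phi$ on $\mathbb{B}$.

By the normal form of complex skew-symmetric matrices \cite{Youla}, a maximizer can be written as $C+r_{t_*}\sum_{j=1}^{N/2}\zeta_j\,b_{2j-1}\wedge b_{2j}$, with an orthonormal basis $\{b_j\}$ and $|\zeta_j|\leq1$. Every point of the closed polydisk $|\zeta_j|\leq1$ gives a point of $\mathbb{B}$. By the maximum modulus principle, we can therefore take all $|\zeta_j|=1$. After changing the phase of $f_1$, we obtain
\[
G(A_*)=\phi\qquad\text{at a point}\qquad A_*=C+r_{t_*}U\ ,
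\]
where $U$ is skew-symmetric and \emph{unitary}. Define $h\doteq1-G/\phi$ and $A_\dagger\doteq A_*-\phi^{-1}f_1\wedge f_2$. Then
\begin{equation}
\re h\geq0\ \text{ on }\mathbb{B}\ ,\qquad h(A_*)=0\ ,\qquad P(A-\phi^{-1}f_1\wedge f_2)=P(A)h(A)\ .\label{h}
\end{equation}
In particular, $P(A_\dagger)=0$. Note also that $\|A_\dagger\|\leq2$.

\step{2} We show that the differential $\mathrm{d}h$ of $h$ at $A_*$ defines a positive matrix. The map $\J v\doteq U^\tp\bar v$ is antiunitary and $\J^2=-1$. Since $v^*U=(\J v)^\tp$,
\[
v\wedge\J v=\Pi_vU\ ,\qquad\text{where}\qquad\Pi_v\doteq vv^*+(\J v)(\J v)^*\geq0\ .
\]
Put $\varrho\doteq1/160$. Take vectors $v_1,\dots,v_m$ with $\Pi\doteq\sum_j\Pi_{v_j}\leq40$, and let
\begin{equation}
A(w)\doteq A_*-w\sum_{j=1}^mv_j\wedge\J v_j=C+(r_{t_*}-w\Pi)U\ .\label{slice}
\end{equation}
If $|w-\varrho|\leq\varrho$ and $\mu\in[0,40]$, then $\varrho\mu\leq1/4\leq r_{t_*}$, and so $|r_{t_*}-w\mu|\leq(r_{t_*}-\varrho\mu)+\varrho\mu=r_{t_*}$. Hence $A(w)\in\mathbb{B}$ for $|w-\varrho|\leq\varrho$, and Lemma \ref{disk} (ii) applies to $w\mapsto h(A(w))$.

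The case of a single unit vector shows, by homogeneity, that
\[
\sigma(v)\doteq-\mathrm{d}h[v\wedge\J v]\geq0\ ,\qquad v\in\mathbb{C}^N\ .
\]
As $\sigma$ is the diagonal of a sesquilinear form, $\sigma(v)=\langle v,\Sigma v\rangle$ for a matrix $\Sigma\geq0$. Moreover, $\sigma(\J v)=\sigma(v)$. Summing over an orthonormal basis gives
\begin{equation}
\Tr\Sigma=-2\,\mathrm{d}h[U]\ .\label{radial}
\end{equation}

\step{3} We bound higher derivatives by $\sigma$. Let $u_i$ be the vectors of Lemma \ref{wick} for $A=A_\dagger$, so that $\|u_i\|\leq3$ and $\sum_iu_iu_i^*\leq10$. We claim that, for every even set $Y$,
\begin{equation}
|\omega_{t_*}(u_Y\wedge\g(A_\dagger))|\leq\frac{320^{|Y|/2}}{40}\,|P(A_*)|\sum_{i\in Y}\sigma(u_i)\ .\label{local}
\end{equation}
For $Y=\emptyset$, this is the equality $P(A_\dagger)=0$. Let $Y=\{i_1<\dots<i_{2m}\}$ with $m\geq1$. By polarization,
\[
u\wedge u'=\frac14\sum_{k=0}^3\ii^k\,(u-\ii^k\J u')\wedge\J(u-\ii^k\J u')\ .
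\]
Hence $u_Y$ is an average of products $\bigwedge_{j=1}^m(v_j\wedge\J v_j)$ multiplied by phases, where $v_j=u_{i_{2j-1}}-\ii^{k_j}\J u_{i_{2j}}$. It suffices to prove the bound for each such product. We have $\|v_j\|\leq6$, and the parallelogram identity gives
\[
\sum_j\Pi_{v_j}\leq2\sum_{i\in Y}\Pi_{u_i}\leq40\qquad\text{and}\qquad\sum_j\sigma(v_j)\leq2\sum_{i\in Y}\sigma(u_i)\ .
\]
So we may use (\ref{slice}). By (\ref{h}) and (\ref{affine}),
\[
q(w)\doteq P(A(w))\,h(A(w))=\omega_{t_*}\Big(\bigwedge_{j=1}^m(1-w\,v_j\wedge\J v_j)\wedge\g(A_\dagger)\Big)
\]
is a polynomial of degree at most $m$. Up to a sign, its coefficient $q_m$ is the quantity to be bounded. The two parts of Lemma \ref{disk} yield
\[
|q_m|\leq\varrho^{-m}|P(A(\varrho))|\,|h(A(\varrho))|\leq\varrho^{-m}|P(A(\varrho))|\;2\varrho\sum_j\sigma(v_j)\ .
\]
The logarithmic derivative of $w\mapsto P(A(w))$ is bounded on $[0,\varrho]$ by $\phi\sum_j\|v_j\|^2\leq108m$. Hence $|P(A(\varrho))|\leq\e^{108m/160}|P(A_*)|\leq2^m|P(A_*)|$, and (\ref{local}) follows.

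\step{4} We sum over the terms of $R$. By Lemma \ref{wick} and (\ref{local}), and because $\sqrt5+\sqrt{320}=9\sqrt5<21$,
\[
|\omega_{t_*}(\gamma_X\g(A_\dagger))|\leq\frac{21^{|X|}}{40}\,|P(A_*)|\sum_{i\in X}\sigma(u_i)\ .
\]
Since $\sum_i\sigma(u_i)=\Tr(\Sigma\sum_iu_iu_i^*)\leq10\Tr\Sigma$, we arrive at
\begin{equation}
|\omega_{t_*}(R\,\g(A_\dagger))|\leq\frac14\|R\|_\loc\,|P(A_*)|\Tr\Sigma\ .\label{speed}
\end{equation}
Now consider, for $t\leq t_*$, the function
\[
F(t)\doteq\frac{\omega_t(\g(C+r_tU-\phi^{-1}f_1\wedge f_2))}{\omega_t(\g(C+r_tU))}\ .
\]
Its numerator vanishes at $t_*$. By (\ref{h}) and (\ref{radial}),
\[
F'(t_*)=\frac{\omega_{t_*}(R\,\g(A_\dagger))}{P(A_*)}+\frac14\|R\|_\loc\Tr\Sigma\ ,
\]
so $\re F'(t_*)\geq0$, by (\ref{speed}). On the other hand, every $t<t_*$ is good, which gives
\[
\re F(t)\geq1-\phi_t/\phi=\eta(t_*-t)/\phi\ .
\]
As $F(t_*)=0$, it follows that $\re F'(t_*)\leq-\eta/\phi<0$. This is a contradiction.
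\end{proof}

\section{Generating Functions in Finite Volume\label{sec finite}}

We now prove (\ref{new}). The theorem involves no lattice and no bound on $\|H\|$.

\begin{theorem}[Absence of zeros and bounds on correlations]\label{main}\mbox{}\newline
Let $\beta>0$, $\delta\geq0$, and let $H$ be a self-dual Hamiltonian with no eigenvalue in $(-\delta,\delta)$. Let $W,K$ be even elements, not necessarily self-adjoint, such that
\[
\|W\|_\loc\leq\delta+\frac1{2\beta}\qquad\text{and}\qquad\|K\|_\loc\leq\frac14\ .
\]
Then $\tr(\e^{-\beta(\mathrm{Q}(H)+W)}\e^K)\neq0$ and, for every even set $X\subseteq I$,
\[
\left|\frac{\tr\big(\e^{-\beta(\mathrm{Q}(H)+W)}\e^K\gamma_X\big)}{\tr\big(\e^{-\beta(\mathrm{Q}(H)+W)}\e^K\big)}\right|\leq6^{|X|}\ .
\]
\end{theorem}

\begin{proof}
By (\ref{diag}), we may replace $\mathrm{Q}(H)+W$ with $\mathbf{H}\doteq\sum_k\varepsilon_kc_k^*c_k+W$, where $\varepsilon_k\geq\delta$.

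\step{1} We write the trace as a linear form on a Grassmann algebra. Take $N=2n$ and denote the canonical basis of $\mathbb{C}^N$ by $e_1,\dots,e_n,e_1',\dots,e_n'$. Represent the algebra on $\mathcal{F}$ by $c_k=e_k\lrcorner$, and put $c_k'\doteq e_k'\lrcorner$. The $\gamma_i$ become a Majorana family with $p_i\in\mathbb{C}^n\oplus0$. Define
\[
\Omega\doteq\sum_ke_k\wedge e_k'\qquad\text{and}\qquad\omega_0(\xi)\doteq\langle\g(\Omega),\xi\rangle\ .
\]
Expanding $\g(\Omega)=\bigwedge_k(1+e_k\wedge e_k')$ shows that $\omega_0(B\g(\Omega))=2^n\tr(B)$ for every $B$ in the original algebra.

The vectors $p_i'\doteq\ii\Omega\bar p_i\in0\oplus\mathbb{C}^n$ define operators $\gamma_i'$ which, together with the $\gamma_i$, form a Majorana family. We apply Section \ref{sec grassmann} to this doubled family. By (\ref{contr}) and the matrix identity $\Omega^2=-1$, we have $\gamma_i\g(\Omega)=\ii\gamma_i'\g(\Omega)$. Hence $\gamma_X\g(\Omega)=(-1)^{|X|/2}\gamma_X'\g(\Omega)$ for even $X$. Put
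\[
W'\doteq\sum_X(-1)^{|X|/2}W_X\gamma_X'\qquad\text{and}\qquad\mathbf{H}'\doteq\sum_k\varepsilon_kc_k'^*c_k'+W'\ .
\]
Then $\|W+W'\|_\loc=\|W\|_\loc$ and $\mathbf{H}'\g(\Omega)=\mathbf{H}\g(\Omega)$. Moreover, $\mathbf{H}'$ commutes with the original algebra. Therefore, the form $\omega\doteq\omega_0\circ\e^{-\beta(\mathbf{H}+\mathbf{H}')/2}$ satisfies
\begin{equation}
\omega(B\g(\Omega))=2^n\tr\big(\e^{-\beta\mathbf{H}/2}B\e^{-\beta\mathbf{H}/2}\big)=2^n\tr\big(\e^{-\beta\mathbf{H}}B\big)\ .\label{trace}
\end{equation}

\step{2} Let $C_t\doteq\sum_k\e^{-\beta(1-t)\varepsilon_k}e_k\wedge e_k'$ for $t\in[0,1]$, so that $\|C_t\|\leq1$ and $C_1=\Omega$. We check that $\omega_0\in\mathcal{L}(C_0,1/2)$.

The number $\omega_0(\g(A))$ is the Berezin integral of $\g(\Omega+A)$, that is, its coefficient along $\bigwedge_k(e_k\wedge e_k')$. So its square is $\det(\Omega+A)$. All singular values of $\Omega+C_0$ are at least $1$. For $A\in\mathbb{B}(C_0,1/2)$, we thus have $\|(\Omega+A)^{-1}\|\leq2$. Taking the logarithmic derivative in the direction $u\wedge v$ gives
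\[
\left|\frac{\omega_0(u\wedge v\wedge\g(A))}{\omega_0(\g(A))}\right|=\frac12\left|\Tr\big((\Omega+A)^{-1}(uv^\tp-vu^\tp)\big)\right|\leq2\|u\|\|v\|\ .
\]

\step{3} We show that $\omega\in\mathcal{L}(\Omega,3/8)$. Let $\tau\doteq\beta/(2m)$, with $m\in\mathbb{N}$ so large that $\tau\|W\|_\loc\leq1/4$. Let $T$ be the diagonal matrix that multiplies $e_k$ and $e_k'$ by $\e^{-\tau\varepsilon_k}$. Then
\[
\|T\|\leq\e^{-\tau\delta}\ ,\qquad TC_{(j+1)/m}T^\tp=C_{j/m}\ ,\qquad\Gamma(T)=\e^{-\tau\sum_k\varepsilon_k(c_k^*c_k+c_k'^*c_k')}\ .
\]
Define $\omega_{j+1}\doteq\omega_j\circ\e^{-\tau(W+W')}\circ\Gamma(T)$ and $r_j\doteq1/2-j/(8m)$.

Assume that $\omega_j\in\mathcal{L}(C_{j/m},r_j)$ for some $j<m$. By Theorem \ref{barrier}, the factor $\e^{-\tau(W+W')}$ lowers the radius to $r'\doteq r_j-\tau\|W\|_\loc/2\geq1/4$. By Lemma \ref{elem} (ii), the factor $\Gamma(T)$ moves the center to $C_{(j+1)/m}$ and raises the radius to at least
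\[
r'\e^{2\tau\delta}\geq r'+\frac{\tau\delta}2\geq r_j-\frac{\tau}{4\beta}=r_{j+1}\ .
\]
By induction, $\omega_m\in\mathcal{L}(\Omega,3/8)$. By the Lie product formula, $\omega_m$ converges to $\omega\neq0$ as $m\to\infty$, and (\ref{defL}) passes to the limit.

\step{4} One more application of Theorem \ref{barrier} gives $\omega\circ\e^K\in\mathcal{L}(\Omega,1/4)$. The theorem now follows from (\ref{trace}) and Lemma \ref{elem} (i), (iii).
\end{proof}

\begin{corollary}[Convergence of the expansion of generating functions]\label{expansion}\mbox{}\newline
Take $\beta,\delta,H$ as in Theorem \ref{main} and any even elements $W,K$. The function
\[
(z,s)\mapsto\ln\frac{\tr\big(\e^{-\beta(\mathrm{Q}(H)+zW)}\e^{sK}\big)}{\tr\big(\e^{-\beta\mathrm{Q}(H)}\big)}
\]
has a holomorphic branch, vanishing at the origin, on the bidisk
\[
|z|\,\|W\|_\loc<\delta+\frac1{2\beta}\ ,\qquad|s|\,\|K\|_\loc<\frac14\ .
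\]
Its modulus is at most $\beta|z|\,\|W\|_\ext+|s|\,\|K\|_\ext$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the ratio has no zero in the bidisk. By the same theorem, the $z$-derivative of the logarithm at $s=0$ is bounded by $\beta\|W\|_\ext$, and the $s$-derivative is bounded everywhere by $\|K\|_\ext$. Integrate first in $z$ and then in $s$.
\end{proof}

The ratio in this corollary is the one represented by Gaussian Berezin integrals in \cite[Corollary 4.8]{ABPM}. The power series of its logarithm thus converges on the whole bidisk, with a bound proportional to the volume.

\section{Thermodynamic Limit and Large Deviations\label{sec limit}}

\subsection{Holomorphic Functions of Infinitely Many Couplings}

Since nothing is assumed to decay, we cannot take the thermodynamic limit by clustering estimates. We use instead the weak continuity of polynomials on $c_0$, due to Bogdanowicz \cite{Bog} and Pe\l czy\'nski \cite{Pel}, and include the short proof. Let $c_{00}$ be the space of finitely supported complex sequences over a countable set, with the supremum norm.

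\begin{lemma}[Pointwise continuity]\label{c0}\mbox{}\newline
Let $\theta>1$. Let $F$ be a bounded function on $\{z\in c_{00}:\|z\|_\infty<\theta\}$ which is holomorphic in any finite set of variables. If $z^{(k)}\in c_{00}$ converges pointwise and $\|z^{(k)}\|_\infty\leq1$, then $F(z^{(k)})$ converges. The limit depends only on the pointwise limit of $z^{(k)}$.
\end{lemma}

\begin{proof}
By the Cauchy estimates, the homogeneous part of degree $m$ of $F$ is bounded by $\theta^{-m}\sup|F|$ on the unit ball. By polarization, it is the diagonal of a bounded $m$-linear form. So it suffices to show that $M(z^{(k)},\dots,z^{(k)})$ converges for every bounded $m$-linear form $M$ on $c_{00}$.

We use induction on $m$, the case $m=0$ being trivial. The linear forms $\varphi_k\doteq M(\cdot,z^{(k)},\dots,z^{(k)})$ belong to $\ell^1$. Pairing the first argument of $M$ with a fixed element of $\ell^\infty$ gives a bounded $(m-1)$-linear form. By the induction hypothesis, $\varphi_k$ is thus weakly Cauchy in $\ell^1$. By Schur's theorem, it converges in norm. Hence $\varphi_k(z^{(k)})$ converges.

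The last assertion follows by interlacing two sequences with the same pointwise limit.
\end{proof}

\subsection{Thermal Equilibrium States}

\begin{definition}[Zero-free states]\label{zf}\mbox{}\newline
A state $\rho$ on $\mathcal{U}$ is zero-free if $|\rho(\e^K\gamma_X)|\leq6^{|X|}|\rho(\e^K)|$ for all even local $K$ with $\|K\|_\loc\leq1/4$ and all even sets $X\subset I_\infty$.
\end{definition}

For such a state, $|\partial_t\rho(\e^{tK})|\leq\|K\|_\ext|\rho(\e^{tK})|$ on $[0,1]$, so indeed $\rho(\e^K)\neq0$. The set of zero-free states is clearly weak$^*$-closed.

\begin{theorem}[Thermodynamic limit of Gibbs states]\label{gibbs}\mbox{}\newline
Let $\delta\geq0$ be the distance from $0$ to the spectrum of $H_\infty$, and let $\|\Phi\|_\loc<\delta+1/(2\beta)$. Then
\[
\rho(A)\doteq\lim_{L_{\mathrm i}\to\infty}\lim_{L_{\mathrm f}\to\infty}\rho_{L_{\mathrm f},L_{\mathrm i}}(A)
\]
exists for all local $A$ and defines a zero-free state. If $H_\infty$ and $\Phi$ are translation invariant, then so is $\rho$.
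\end{theorem}

\begin{proof}
Odd elements have zero expectation, so let $A$ be even.

\step{1} Let $H_L'$ be any uniformly bounded self-dual Hamiltonians on $\ell^2(I_L)$ which, extended by zero, converge strongly to $H_\infty$. For even local $W$, we claim that
\[
Z(W,A)\doteq\lim_{L\to\infty}\frac{\tr\big(\e^{-\beta(\mathrm{Q}(H_L')+W)}A\big)}{\tr\big(\e^{-\beta\mathrm{Q}(H_L')}\big)}
\]
exists and does not depend on the sequence $H_L'$.

Expand the ratio in its Dyson series in $W$. The term of order $m$ is an integral over a simplex of volume $\beta^m/m!$. By H\"older's inequality for Schatten norms, its integrand is bounded by $\|W\|^m\|A\|$. By Wick's rule, the integrand is a fixed polynomial in finitely many entries of matrices $\e^{-tH_L'}(1+\e^{-\beta H_L'})^{-1}$, $t\in[0,\beta]$. These entries converge to those for $H_\infty$, and dominated convergence proves the claim. By Vitali's theorem, the convergence is locally uniform in the coefficients of $W$.

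\step{2} The compressions $H_L$ form one admissible sequence, but they may have eigenvalues in the gap. Define $H_L'$ by replacing each $\varepsilon_k$ in the block form of $H_L$ with $\max\{\varepsilon_k,\delta\}$. For finitely supported $v$,
\[
\|(H_L'-H_L)v\|=\|(\delta-|H_L|)_+v\|\ \longrightarrow\ \|(\delta-|H_\infty|)_+v\|=0\ .
\]
So $H_L'$ is admissible too, and Theorem \ref{main} applies to it. Let $\|W\|_\loc<\delta+1/(2\beta)$. Hurwitz's theorem for $z\mapsto Z(zW,1)$, which equals $1$ at $z=0$, gives $Z(W,1)\neq0$. Moreover, for $K$ and $X$ as in Definition \ref{zf},
\begin{equation}
|Z(W,\e^K\gamma_X)|\leq6^{|X|}|Z(W,\e^K)|\ .\label{Zbound}
\end{equation}

\step{3} For a finitely supported family $z=(z_\Lambda)$, let
\[
W_z\doteq\sum_\Lambda z_\Lambda\Phi_\Lambda\qquad\text{and}\qquad F(z)\doteq Z(W_z,A)/Z(W_z,1)\ .
\]
By Step 2, $F$ satisfies the assumptions of Lemma \ref{c0} for some $\theta>1$, with $|F|\leq\|A\|_\ext$. The choice $z_\Lambda=\mathbf{1}[\Lambda\subseteq\Lambda_{L_{\mathrm i}}]$ gives the existence of $\rho(A)$. As a limit of states, $\rho$ extends to a state, which is zero-free by (\ref{Zbound}). Translated boxes give the same pointwise limit of $z$, and this proves the last assertion.
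\end{proof}

\begin{remark}[Zero temperature]\label{ground}\mbox{}\newline
If $\|\Phi\|_\loc\leq\delta$, then Theorem \ref{gibbs} applies at all temperatures. Every weak$^*$ limit point of $\rho$ as $\beta\to\infty$ is then zero-free. All quasi-free states, including Fermi seas, are zero-free as well. Indeed, the restriction of such a state to a finite box is a limit of Gibbs states of quadratic Hamiltonians, to which Theorem \ref{main} applies with $W=0$.
\end{remark}

For a translation-invariant, finite-range interaction $\Psi$, let $\mathfrak{E}^\Psi\doteq\sum_{\Lambda\ni0}\Psi_\Lambda/|\Lambda|$.

\begin{corollary}[Uniqueness of the translation-invariant KMS state]\mbox{}\newline
In Theorem \ref{gibbs}, assume that $H_\infty$ and $\Phi$ are translation invariant and have finite range. Then $\rho$ is the only translation-invariant KMS state of the system at inverse temperature $\beta$.
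\end{corollary}

\begin{proof}
For finite-range systems, limits of Gibbs states are KMS states, see \cite[Section 8.4]{ABPM}. Let $\rho'$ be any translation-invariant KMS state. By \cite{AM}, $\rho'$ is even and maximizes the entropy density minus $\beta$ times the energy density, the maximum being the pressure. Let $p(t)$ be the pressure after adding $t\Psi$ to $\Phi$, for a translation-invariant, finite-range $\Psi$. Then
\[
p(t)\geq p(0)-\beta t\rho'(\mathfrak{E}^\Psi)\ ,\qquad t\in\mathbb{R}\ .
\]
We may compute $p$ on large tori. There, the spectrum of the periodized $H_\infty$ is contained in that of $H_\infty$, by Fourier transformation. By Theorem \ref{main}, the derivatives of the finite-volume pressures are holomorphic and uniformly bounded in a fixed disk around $t=0$. So $p$ is analytic near $0$, and $\rho'(\mathfrak{E}^\Psi)=-p'(0)/\beta$. As $\Psi$ varies, this determines $\rho'$ on all even local elements.
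\end{proof}

\subsection{Generating Functions and Limit Theorems}

For a state $\rho$ and an interaction $\Psi$, put $\mathrm{J}_l^\Psi(s)\doteq|\Lambda_l|^{-1}\ln\rho(\e^{sK_l^\Psi})$. For the state of Theorem \ref{gibbs}, the limit of $\mathrm{J}_l^\Psi$ as $l\to\infty$ is the function (\ref{J}).

\begin{theorem}[Analyticity of the G\"artner--Ellis generating function]\label{genfun}\mbox{}\newline
Let $\rho$ be a translation-invariant zero-free state and $\Psi$ a translation-invariant, finite-range interaction. The functions $\mathrm{J}_l^\Psi$ are holomorphic on the disk
\[
|s|<s_0\doteq\frac1{4\|\Psi\|_\loc}\ ,
\]
where they converge locally uniformly to a holomorphic function $\mathrm{J}^\Psi$.
\end{theorem}

\begin{proof}
Fix $|s|<s_0$. For finite $\Delta\subset\mathbb{Z}^d$, let $K_\Delta\doteq\sum_{\Lambda\subseteq\Delta}\Psi_\Lambda$ and
\[
\omega_{s,\Delta}(A)\doteq\rho(\e^{sK_\Delta}A)/\rho(\e^{sK_\Delta})\ .
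\]
This is well defined, and $|\omega_{s,\Delta}(A)|\leq\|A\|_\ext$ for even local $A$. The same holds with $\sum_\Lambda z_\Lambda\Psi_\Lambda$ in place of $K_\Delta$, as long as $|s|\|z\|_\infty<s_0$. By Lemma \ref{c0}, there is a number $j(s)$ such that $\omega_{s,\Delta_k}(\mathfrak{E}^\Psi)\to j(s)$ for \emph{every} sequence $\Delta_k$ that eventually contains each site.

The element $K_l^\Psi$ differs from the sum of the translates of $\mathfrak{E}^\Psi$ over $\Lambda_l$ by an element of extensive norm $\mathcal{O}(l^{d-1})$. By translation invariance,
\[
\partial_s\mathrm{J}_l^\Psi(s)=\frac1{|\Lambda_l|}\sum_{x\in\Lambda_l}\omega_{s,\Lambda_l-x}(\mathfrak{E}^\Psi)+\mathcal{O}(l^{-1})\ .
\]
The summands with $x$ at distance at least $\sqrt l$ from the boundary of $\Lambda_l$ converge to $j(s)$ uniformly in $x$, since the sequence $\Delta_k$ above is arbitrary. The other summands are bounded, and their number is $o(|\Lambda_l|)$. So the functions $\partial_s\mathrm{J}_l^\Psi$ are uniformly bounded on the disk and converge pointwise. Vitali's theorem and $\mathrm{J}_l^\Psi(0)=0$ finish the proof.
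\end{proof}

\begin{corollary}[Local LDP and central limit theorem]\mbox{}\newline
Under the assumptions of Theorem \ref{genfun}, let $\mu_l$ be the distribution of $\mathrm{E}_l^\Psi$ in the state $\rho$, and let $\mathrm{I}(x)\doteq\sup_{-s_0<s<s_0}\{sx-\mathrm{J}^\Psi(s)\}$.\newline
\emph{(i)} For all closed $\mathcal{C}\subseteq\mathbb{R}$ and all open $\mathcal{G}\subseteq\partial_s\mathrm{J}^\Psi((-s_0,s_0))$,
\[
\limsup_{l\to\infty}\frac{\ln\mu_l(\mathcal{C})}{|\Lambda_l|}\leq-\inf_{\mathcal{C}}\mathrm{I}\qquad\text{and}\qquad\liminf_{l\to\infty}\frac{\ln\mu_l(\mathcal{G})}{|\Lambda_l|}\geq-\inf_{\mathcal{G}}\mathrm{I}\ .
\]
\emph{(ii)} The distribution of $|\Lambda_l|^{1/2}(\mathrm{E}_l^\Psi-\rho(\mathrm{E}_l^\Psi))$ converges weakly to the centered normal law with variance $\partial_s^2\mathrm{J}^\Psi(0)\geq0$.
\end{corollary}

\begin{proof}
Assertion (i) is the conclusion of the local G\"artner--Ellis theorem \cite[Appendix A.2]{JOPP}, which requires only that the limit exist and be differentiable on an interval around $0$. Assertion (ii) is Bryc's argument \cite{Bryc}. With $s_l\doteq\ii t|\Lambda_l|^{-1/2}$, the logarithm of the characteristic function at $t$ is $|\Lambda_l|(\mathrm{J}_l^\Psi(s_l)-s_l\partial_s\mathrm{J}_l^\Psi(0))$. By locally uniform convergence, this tends to $-t^2\partial_s^2\mathrm{J}^\Psi(0)/2$.
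\end{proof}

\section{Optimality\label{sec optimal}}

\subsection{The Strength of the Interaction}

\begin{proposition}[Optimality of the threshold]\mbox{}\newline
For $d\geq2$, there is $D<\infty$ with the following property. For all $\beta>0$ and $\delta\geq0$, there are translation-invariant, finite-range $H_\infty,\Phi,\Psi$ such that $H_\infty$ has spectrum $\{\pm\delta\}$, $\|\Phi\|_\loc\leq D(\delta+\beta^{-1})$, and the limit of the Gibbs states satisfies
\[
\liminf_{l\to\infty}\mathrm{J}_l^\Psi(s)\geq|s|/2\ ,\qquad s\in\mathbb{R}\ .
\]
In particular, $\mathrm{J}^\Psi$ is not differentiable at $0$.
\end{proposition}

\begin{proof}
Take $|\mathrm{S}|=1$ and $\varsigma_x\doteq2a_x^*a_x-1=\ii\gamma_{x,1}\gamma_{x,2}$. Choose $\mathrm{Q}(H_L)=\frac\delta2\sum_{x\in\Lambda_L}\varsigma_x$ and $\Psi_{\{x\}}=\varsigma_x$. Let $\Phi_{\{x\}}=-\frac\delta2\varsigma_x$, and $\Phi_{\{x,y\}}=-b\beta^{-1}\varsigma_x\varsigma_y$ for nearest neighbors $x,y$. All other terms are zero. The limit state $\rho$ is the Ising state with free boundary conditions at inverse temperature $b$.

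Fix $b$ so large that $\rho(\varsigma_x\varsigma_y)\geq1/2$ for all $x,y$. This is the classical long-range order of the Ising model, see \cite{Gr}. Then $\rho((\mathrm{E}_l^\Psi)^2)\geq1/2$. The distribution of $\mathrm{E}_l^\Psi$ is symmetric and supported in $[-1,1]$. So each of the events $\pm\mathrm{E}_l^\Psi\geq1/2$ has probability at least $1/8$, and the assertion follows.
\end{proof}

\subsection{Failure of the LDP on the Real Line}

It remains to ask whether the limit in Theorem \ref{genfun} exists for all real $s$, analytic or not. It does for finite-range spin chains \cite{O}. In higher dimensions, the answer is negative even for $\Phi=0$.

\begin{theorem}[Non-existence of the generating function]\label{counter}\mbox{}\newline
Let $d\geq2$, $\beta>0$ and $|\mathrm{S}|=22$. There are a translation-invariant, on-site free Hamiltonian with equilibrium state $\rho$, and a translation-invariant, finite-range interaction $\Psi$, both gauge invariant, such that
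\[
\limsup_{l\to\infty,\ l\text{ odd}}\mathrm{J}_l^\Psi(1)\leq18\qquad\text{and}\qquad\liminf_{l\to\infty,\ l\text{ even}}\mathrm{J}_l^\Psi(1)\geq26\ .
\]
Consequently, the distributions of $\mathrm{E}_l^\Psi$ in $\rho$ do not satisfy an LDP on $\mathbb{R}$ with speed $|\Lambda_l|$, for any rate function.
\end{theorem}

The observable is built from a kinetically constrained dynamics of East type with two colors. The state favors the first color and the observable rewards the second. A macroscopic change of color needs a wire that crosses the whole box, and this wire fits only when $l$ is even.

\begin{proof}
The observables $\mathrm{E}_l^\Psi$ are uniformly bounded. So an LDP on $\mathbb{R}$ would imply the convergence of $\mathrm{J}_l^\Psi(1)$, by Varadhan's lemma. It thus suffices to prove the two inequalities. We may take $d=2$: in higher dimensions, we place independent copies of the model on parallel planes, which leaves $\mathrm{J}_l^\Psi$ unchanged. Put $V\doteq|\Lambda_l|$ and $\lambda\doteq330$, and let $\mathbf{e}_1,\mathbf{e}_2$ be the unit vectors of $\mathbb{Z}^2$.

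\step{1} We define the state. There are seven \emph{labels}: four \emph{wire} labels $j\in\mathbb{Z}/4\mathbb{Z}$, one \emph{relay} label, and two \emph{arrow} labels $\mathbf{e}_1,\mathbf{e}_2$. There are two \emph{colors} $\mathsf{a},\mathsf{b}$ and a \emph{blank} $\mathsf{o}$. The set $\mathrm{S}$ consists of the $21$ pairs of a label and an element of $\{\mathsf{a},\mathsf{b},\mathsf{o}\}$, and of one further element $\star$. Put $\eta_x\doteq1-2a_{x,\star}^*a_{x,\star}$.

A \emph{configuration} $\xi$ is a vector of the occupation-number basis, with the modes ordered site by site and $\star$ first at each site. Let $M(\xi)$ be the number of its fermions in modes marked $\mathsf{b}$ or $\mathsf{o}$. The free Hamiltonian gives these modes the energy $\lambda/\beta$ and all other modes the energy $0$. In $\Lambda_l$, the state $\rho$ is thus diagonal, with weights
\begin{equation}
Z^{-1}\e^{-\lambda M(\xi)}\ ,\qquad1\leq Z\leq2^{22V}\ .\label{weights}
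\end{equation}

\step{2} We define the observable. A site is \emph{active} if exactly one of its $21$ labeled modes is occupied. It then has a label, and it is either colored or blank. The \emph{parent} $\pi(x)$ of an active site $x$ is $x+\mathbf{e}_i$ if $x$ is an arrow $\mathbf{e}_i$, and $x-\mathbf{e}_1$ otherwise.

Let $\mathsf{c}\in\{\mathsf{a},\mathsf{b}\}$. A \emph{$\mathsf{c}$-move} at $x$ changes $\mathsf{o}$ into $\mathsf{c}$, or $\mathsf{c}$ into $\mathsf{o}$, and keeps the label. It is allowed if the parent is active, has color $\mathsf{c}$, and has an admissible label. The admissible labels and the amplitudes are:
\begin{center}
\begin{tabular}{l|l|l}
label of $x$ & admissible label of $\pi(x)$ & amplitude of the move\\\hline
arrow & arrow or relay & $\eta_{\pi(x)}$\\
relay & wire $3$ & $\eta_{\pi(x)}(1\pm\eta_{x+\mathbf{e}_1})$, with $+$ for $\mathsf{a}$ and $-$ for $\mathsf{b}$\\
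wire $j\neq0$ & wire $j-1$ & $\eta_{\pi(x)}$\\
wire $0$ & wire $3$ & $1$
\end{tabular}
\end{center}
Let $t_x$ be the sum of all moves at $x$ with their amplitudes. It is self-adjoint, and it is a finite sum of products of gauge-invariant on-site elements. With our ordering of the modes, no fermionic sign appears. Let $N_x$ be the projection onto the configurations in which $x$ is an arrow of color $\mathsf{b}$.

Expand the formal sum $\sum_xt_x$ in the monomials $\gamma_X$. Define $\Psi_\Lambda$ as the sum of the terms whose set of sites is exactly $\Lambda$, plus $\lambda N_x$ if $\Lambda=\{x\}$. This interaction is translation invariant and has finite range. We have
\[
K_l^\Psi=T_l+\lambda\sum_{x\in\Lambda_l}N_x\ ,
\]
where $T_l$ is obtained from $\sum_xt_x$ by replacing each on-site factor outside $\Lambda_l$ with its normalized trace. This replacement has the following effects:
\begin{itemize}
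\item Moves at sites outside $\Lambda_l$ disappear.
\item Moves whose parent is outside $\Lambda_l$ disappear because of the factor $\eta_{\pi(x)}$, except at the wires $0$ with $x_1=-l$. We call these sites \emph{sources}. At a source, both $\mathsf{a}$-moves and $\mathsf{b}$-moves are allowed, with amplitude $2^{-21}$.
\item For a relay with $x_1=l$, the factor $1\pm\eta_{x+\mathbf{e}_1}$ becomes $1$.
\end{itemize}
Each site contributes at most $2$ to any absolute row sum of $T_l$. Hence $\|T_l\|\leq2V$.

\step{3} Let $l$ be odd. Fix a configuration $\xi$ in $\Lambda_l$, and consider the class of all configurations connected to it by non-zero entries of $T_l$. The active sites, their labels and the signs $\eta_x$ are constant on this class. Call an active site \emph{monochrome} if it does not take both colors within the class. This is the case whenever the moves at that site are all $\mathsf{a}$-moves, or all $\mathsf{b}$-moves.

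Call an active site \emph{linked} if its parent lies in $\Lambda_l$ and is active with an admissible label, unless the site is a relay with $x_1<l$. A relay with $x_1<l$ has moves of one color only, selected by $\eta_{x+\mathbf{e}_1}$. Any other unlinked site has no move, unless it is a source. So all unlinked active sites except the sources are monochrome. Moreover, a linked site with a monochrome parent is monochrome.

Start from an arrow and pass to the parent as long as the current site is linked. This chain is finite, since $x_1+x_2$ increases along arrows and $x_1$ decreases afterwards. To end at a source, it must pass through a relay with $x_1=l$ and then make $2l$ steps to the left. It then arrives at the wire label $-2l\equiv2\pmod4$, which is not that of a source. Therefore, all arrows are monochrome.

An arrow of color $\mathsf{a}$ in $\xi$ thus never takes the color $\mathsf{b}$, and so $\sum_xN_x\leq M(\xi)$ on the class. The span of the class is invariant under $K_l^\Psi$, whence
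\[
\langle\xi,\e^{K_l^\Psi}\xi\rangle\leq\e^{2V+\lambda M(\xi)}\ .
\]
By (\ref{weights}), $\mathrm{J}_l^\Psi(1)\leq2+22\ln2<18$.

\step{4} Let $l$ be even. We construct a spanning tree of $\Lambda_l$. Make all sites active, with $\eta_x=1$. In the top row, give $(x_1,l)$ the wire label $x_1+l$ for $x_1<l$, and put a relay at $(l,l)$. Then $(-l,l)$ is a source, and the relay is linked because $2l-1\equiv3\pmod4$.

On the other rows, use the coordinates $y_1\doteq l-x_1\geq0$ and $y_2\doteq l-1-x_2\geq0$. Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Put an arrow $\mathbf{e}_1$ if $\nu(y_1)<\nu(y_2)$, and an arrow $\mathbf{e}_2$ otherwise. The arrow at $y=(0,0)$ points to the relay. Any other arrow lowers by one a positive coordinate of minimal valuation. We obtain a spanning tree rooted at the source, and $\max\{\nu(y_1),\nu(y_2)\}$ never decreases along the arrows.

Let $d_x$ be the number of descendants of $x$, including $x$. Suppose that $y_1y_2\neq0$, and let $j\doteq\max\{\nu(y_1),\nu(y_2)\}$. The descendants of $x$ form a connected set that avoids the lines $y_i\in2^{j+1}\mathbb{Z}$. So $d_x\leq4^{j+1}$. There are at most $2^{1-j}V$ such sites for each $j$, and at most $3\sqrt V$ other sites. Thus
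\[
\sum_{x\in\Lambda_l}\ln d_x\leq V\sum_{j\geq0}2^{1-j}(j+1)\ln4+3\sqrt V\ln V\leq15V\ .
\]
As in \cite{Bouch,Pet}, we now use the hook formula for rooted trees. The number of orderings of the sites in which parents precede their children is
\begin{equation}
V!\,\Big/\prod_xd_x\ \geq\ V!\,\e^{-15V}\ .\label{hook}
\end{equation}

\step{5} The configurations with these labels and signs span a subspace invariant under $K_l^\Psi$. On it, all entries of $K_l^\Psi$ are non-negative. Let $\xi_{\mathsf{a}}$ and $\xi_{\mathsf{b}}$ be the two configurations in which every site has color $\mathsf{a}$, respectively $\mathsf{b}$.

We can go from $\xi_{\mathsf{a}}$ to $\xi_{\mathsf{b}}$ in $2V$ moves. First blank all sites, children before parents. Then color all sites with $\mathsf{b}$, parents before children. The two moves at the source have amplitude $2^{-21}$, and all other moves have amplitude $1$. Keeping only the term of order $2V$ in the exponential series, we get from (\ref{hook}) that
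\[
\langle\xi_{\mathsf{b}},\e^{K_l^\Psi/3}\xi_{\mathsf{a}}\rangle\geq2^{-42}\,\frac{(V!)^2\e^{-30V}}{3^{2V}(2V)!}\geq2^{-42}\e^{-34V}\ .
\]
There are $V-\sqrt V$ arrows, so $\langle\xi_{\mathsf{b}},\e^{K_l^\Psi/3}\xi_{\mathsf{b}}\rangle\geq\e^{\lambda(V-\sqrt V)/3}$. Since $M(\xi_{\mathsf{a}})=0$, it follows from (\ref{weights}) that
\[
\rho(\e^{K_l^\Psi})\geq2^{-22V}\langle\xi_{\mathsf{a}},\e^{K_l^\Psi}\xi_{\mathsf{a}}\rangle\geq2^{-22V}\langle\xi_{\mathsf{b}},\e^{K_l^\Psi/3}\xi_{\mathsf{a}}\rangle^2\,\langle\xi_{\mathsf{b}},\e^{K_l^\Psi/3}\xi_{\mathsf{b}}\rangle\ .
\]
Along even $l$, we conclude that $\liminf\mathrm{J}_l^\Psi(1)\geq\lambda/3-68-22\ln2>26$.
\end{proof}

\begin{remark}\mbox{}\newline
The state of Theorem \ref{counter} is zero-free, and $\|\Psi\|_\loc$ is a fixed number. So the radius $s_0$ of Theorem \ref{genfun} can be improved by at most a universal factor, even if one asks only for the existence of the limit. The example does not exclude an LDP on $\mathbb{R}$ for particular observables, such as the particle density.
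\end{remark}

\end{document}
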